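# Percolation with network-generated features

Claude

*Autonomous unpublished manuscript*

## Abstract

Feature-enriched percolation predicts the robustness of a network from the joint distribution of the degree and the features of a node. This suffices for independently assigned metadata. It does not suffice for centralities, dynamical states or other features that the network itself generates, because these are correlated along the edges. We develop a rigorous theory for such features on the configuration model. We obtain the exact fraction of nodes in macroscopic components for every removal protocol of finite range when the degree variance is finite, and for every locally approximable protocol that includes some random failure. For sharp thresholds on the steady state of epidemic and mutualistic dynamics, we find the size of the giant component and prove its uniqueness, at all but countably many thresholds. Finally, we settle the hypothesis that a tailored occupation probability can make the transition discontinuous. This is impossible for the finite-range and noisy protocols above, but possible for a feature of unbounded range.

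## Introduction

Percolation describes how a system falls apart when its units are deleted. On networks it has become the standard test of robustness, with the largest surviving component standing for the part that still works [1]. For random failures and degree-based attacks on random graphs, generating functions give the size of this component [2], and their predictions have been proved [3, 4].

Artime and De Domenico [5] extended the approach to nodes with a degree $k$ and features $F$, distributed according to $P(k,F)$ and retained with probability $\phi_{k,F}$. They obtained the size $S$ of the giant component from

$$
S=g_0(1)-g_0(u),\qquad u=1-g_1(1)+g_1(u), \tag{1}
$$

where $g_0(z)=\sum_k\int \mathrm dF\,\phi_{k,F}P(k,F)z^k$ and $g_1=g_0'/\langle k\rangle$. They applied Equation (1), with a fitted $P(k,F)$, to steady states of dynamical processes. They also conjectured that a well-chosen $\phi_{k,F}$ might produce a truly discontinuous transition.

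Equation (1) treats the features of neighbors as independent, and much less is known without that assumption. The closest work is by van der Hofstad and Pandey [6]. For centralities that depend on a ball of fixed radius, they bounded the giant from above by the survival probability of the local limit. They proved equality for degree centrality, and left open the size of the giant for other local centralities and for non-local ones.

General criteria for locality are available, but they must be verified model by model [7, 8]. Solved cases include independent percolation on expanders [9] and level sets of the Gaussian free field on random regular graphs [10]. Other Gaussian fields have been treated with the cavity method [11].

Here we address general network-generated features, with no Gaussian or independence structure. We show that the only obstruction to a local formula for the macroscopic components is the presence of infinite clusters with one or two ends in the limiting tree. We then exclude such clusters for broad classes of protocols. To our knowledge, the three theorems below are new.

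We begin with an example in which Equation (1) fails. We then present the model and its solution, apply it to centralities and to dynamical processes, and examine the order of the transition. The proofs are in the Supplementary Notes.

## Results

### Evidence that the degree-feature distribution is not enough

Consider a network whose nodes either have degree 4 or are hubs of larger degree, with one quarter of the half-edges attached to hubs. Let the feature be the largest degree among a node and its neighbors, and retain the nodes with $F=4$. A node of degree 4 survives with probability $(3/4)^4$. Hence $g_1'(1)=3(3/4)^5=729/1024<1$, and Equation (1) predicts complete dismantling.

However, a neighbor of a surviving node is already known to have degree 4. It survives whenever its three other neighbors have degree 4 too. The true branching factor is therefore $3(3/4)^3=81/64>1$, and Theorem 1 below shows that a giant component exists.

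### The model

Let $G_N$ be the configuration multigraph on $N$ nodes. We assume that its degree frequencies converge to a distribution $p_k$, that its mean degree converges to $\langle k\rangle=\sum_k kp_k<\infty$, and that $p_k>0$ for some $k\ge3$. Each node carries an independent uniform label, which can encode metadata with any degree-dependent distribution.

The feature $F_i$ may be any function of the labeled network as seen from $i$. Node $i$ is occupied if $U_i<\phi_i=\phi_{k_i,F_i}$, where the $U_i$ are further independent uniform variables. We call the rule that assigns the $\phi_i$ a *protocol*.

Let $B_R(i)$ be the ball of radius $R$ around $i$, including the degrees and labels of its nodes. A protocol has *range* $R$ if $\phi_i$ is a fixed measurable function of $B_R(i)$. Independent metadata correspond to range 0. A protocol is *local* if there are protocols $\psi^R$ of range $R$ such that

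$$
\lim_{R\to\infty}\limsup_{N\to\infty}\ \mathbb E\,\frac1N\sum_i|\phi_i-\psi^R_i|=0 .
$$

Around a random node, $G_N$ looks like a labeled branching tree $T$. Its root $o$ has degree distribution $p_k$, and its other nodes have degree distribution $kp_k/\langle k\rangle$. For a local protocol, $\psi_o^R$ is Cauchy in mean, and its limit defines the occupation probabilities on $T$.

Let $\Theta$ be the probability that the occupied cluster of $o$ is infinite. Given the labeled tree, let $u_{ij}$ be the probability that no infinite occupied path starts at $j$ and avoids its neighbor $i$. These probabilities form the smallest solution of the usual message-passing equations [12],

$$
u_{ij}=1-\phi_j+\phi_j\prod_{l\sim j,\ l\ne i}u_{jl},\qquad
\Theta=\mathbb E\Big[\phi_o\Big(1-\prod_{j\sim o}u_{oj}\Big)\Big]. \tag{2}
$$

For range $R$, Equation (2) can be averaged exactly. Put $\tau_{ij}=(B_R(i),B_R(j))$ and $u(\tau_{ij})=\mathbb E[u_{ij}\mid\tau_{ij}]$. Given $B_{R+1}(j)$, the messages $u_{jl}$ depend on disjoint unexplored subtrees and are therefore independent. Thus

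$$
u(\tau_{ij})=\mathbb E\Big[1-\phi_j+\phi_j\prod_{l\sim j,\ l\ne i}u(\tau_{jl})\ \Big|\ \tau_{ij}\Big],\qquad
\Theta=\mathbb E\Big[\phi_o\Big(1-\prod_{j\sim o}u(\tau_{oj})\Big)\Big]. \tag{3}
$$

The relevant solution is reached by iteration from $u=0$. For $R=0$, one more average gives Equation (1). With finitely many possible balls, Equation (3) is a multitype equation [13] in which neighborhoods serve as types, as in Ref. [14].

The main task is to show that $\Theta$ describes the finite network. We write $S_1$ and $S_2$ for the fractions of nodes in the two largest occupied components, and $S_{>\delta}$ for the fraction in occupied components with more than $\delta N$ nodes.

### Finite-range and noisy cases

The *ends* of a cluster of $T$ are the infinite self-avoiding paths in it that start from a given node. We call a cluster *thin* if it has one or two ends.

**Theorem 1.** *Suppose that a local protocol satisfies one of the following conditions.*

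- *(a) It has range 0.*
- *(b) It has finite range and $\sum_{k\in\mathcal K}k^2p_k<\infty$, where $\mathcal K$ is the set of degrees that are occupied with positive probability.*
- *(c) It is noisy, meaning that $\phi_i\le1-\kappa$ for a constant $\kappa>0$.*

*Then $T$ almost surely has no thin cluster, and $S_{>\delta}\to\Theta$ in probability as $N\to\infty$ and then $\delta\to0$. In particular, a giant component exists if and only if $\Theta>0$. If, in addition, $\phi_o>0$ almost surely, then $S_1\to\Theta$ and $S_2\to0$ in probability.*

The proof is in Supplementary Notes 1–3. Condition (b) allows sharp thresholds and continuous metadata. It also covers networks with infinite degree variance if the attack removes all sufficiently large hubs. Condition (c) restricts neither the range nor the variance.

Uniqueness of the giant does need an extra hypothesis. In an 11-regular network, color each node red with probability $0.85$ and blue otherwise, and remove the red nodes that have a blue neighbor. The surviving red and blue nodes are never adjacent. Their branching factors are $10\cdot0.85^{10}>1$ and $10\cdot0.15>1$, so Theorem 1 gives a macroscopic component of each color. A similar coexistence is known in network observability [15].

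### Features related to centrality

A threshold on a centrality of fixed radius is a protocol of finite range. Under the moment condition in (b), Theorem 1 therefore shows that the upper bound of Ref. [6] is exactly the total size of the macroscopic components. The last example shows that, for general finite-range protocols, this total cannot be replaced by the largest component.

PageRank has unbounded range but is locally approximable [16]. With damping factor $\alpha$ and random-walk matrix $\mathsf P$, it is $F=(1-\alpha)\sum_{m\ge0}\alpha^m\mathbf 1\mathsf P^m$. Truncation at $m=R$ produces a mean error of at most $\alpha^{R+1}$.

Any feature that is approximable in this way gives a local protocol, provided that the limiting feature almost surely avoids the discontinuities of $\phi_{k,F}$. Hence $S_1\to\Theta$ for every such PageRank attack with $0<\phi_{k,F}\le1-\kappa$.

Reversibility also gives $(\mathbf 1\mathsf P^m)_i\le k_i$, so the truncation error is uniformly small when the degrees are bounded. The set $\{F\le F_0\}$ is then enclosed between two finite-range protocols, which in turn lie between $\{F\le F_0-\varepsilon\}$ and $\{F\le F_0+\varepsilon\}$. It follows that $S_{>\delta}\to\Theta(F_0)$, without noise, at every continuity point of $\Theta$.

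### Features generated by a dynamical process

Consider the SIS dynamics $\dot x_i=-x_i+\lambda(1-x_i)\sum_jA_{ij}x_j$, where $A$ is the adjacency matrix. From a positive initial condition it converges to the largest solution of its stationary equations [17]. Let $y^R$ be the result of iterating those equations $R$ times from the value 1. In Supplementary Note 4 we show that, on any finite graph,

$$
\sum_i\big(y_i^R-x_i\big)^3\le\frac{\lambda}{R}\sum_ik_i . \tag{4}
$$

The steady state is thus locally approximable at every infection rate, and Theorem 1(c) applies to it.

Ref. [5] takes $\lambda=1$ and a sharp threshold, a protocol that has neither finite range nor noise. To treat it, call a feature *cooperative* if it solves

$$
x_i=f\Big(\sum_jA_{ij}x_j\Big), \tag{5}
$$

where $f$ is nondecreasing, takes values in $[x_-,1]$ with $x_->0$, tends to 1 at infinity, and satisfies $f(ys)\le y^\rho f(s)$ for all $y\ge1$ and some $\rho\in(0,1)$. The SIS steady state with $\lambda\ge1$ is cooperative, apart from components with at most two nodes. So is the mutualistic steady state of Ref. [5], after a monotone change of variable (Supplementary Note 4).

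**Theorem 2.** *Let $x$ be cooperative, and retain the nodes with $x_i\le F_0<1$. For every $\eta>0$, with probability tending to one,*

$$
\Theta(F_0^-)-\eta\le S_1\le S_1+S_2\le\Theta(F_0)+\eta ,
$$

*where $\Theta(F_0^-)$ is the left limit. Hence $S_1\to\Theta(F_0)$ and $S_2\to0$ for all but countably many $F_0$. Moreover, $\Theta$ is continuous at the critical threshold $F_c=\inf\{F_0:\Theta(F_0)>0\}$ whenever $\mathbb P(x_o=F_c)=0$.*

The mechanism is that a retained node cannot be harmed by exchanging a removed neighbor for a retained one, since this lowers its input. Two large components could therefore be merged by a rewiring that preserves the distribution of the network. Supplementary Note 5 turns this into a proof.

### Order of the transition

We say that a model *varies continuously* if each $p_k$, the mean degree, and the distribution of every finite ball of $T$ with its occupation pattern all vary continuously. For fixed $p_k$, it is enough that $\phi_o$ varies continuously in mean. This excludes jumps caused by deleting a positive fraction of the nodes at once.

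**Theorem 3.** *Under continuous variation, $\Theta$ is continuous at every model covered by Theorem 1. In contrast, there are a network with degrees 2 and 3, a feature of unbounded range, and a continuously varying family of local protocols $\phi^{(t)}_F$ such that $S_1\to0$ for every $t<0$, while $S_1$ converges to a limit of at least $1/4$ for every $t>0$.*

The two statements are proved in Supplementary Notes 1 and 6. Within the setting of Equation (1), no choice of $\phi_{k,F}$ yields the discontinuity conjectured in Ref. [5]. More generally, a jump of $\Theta$ requires thin clusters. This agrees with the abrupt collapse seen in near-optimal dismantling, which first reduces a network to a forest [18].

## Discussion

When the network generates the features, the degree-feature distribution does not even determine whether a giant component exists. Equations (2) and (3) replace it with the statistics of neighborhoods, and Theorems 1 and 2 show that the result is exact for large networks. Theorem 3 adds that any fixed rate of random failure, however small, removes every jump from a continuously varying local attack.

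Several questions remain open. We have not removed the moment condition in Theorem 1(b), excluded the countably many exceptional thresholds in Theorem 2, or proved uniqueness of the giant for sharp PageRank thresholds. Critical exponents, clustered or spatial networks, and features that are not locally approximable are also outside the present results.

## References

1. Albert, R., Jeong, H. & Barabási, A.-L. *Nature* **406**, 378 (2000).
2. Callaway, D. S., Newman, M. E. J., Strogatz, S. H. & Watts, D. J. *Phys. Rev. Lett.* **85**, 5468 (2000).
3. Janson, S. On percolation in random graphs with given vertex degrees. *Electron. J. Probab.* **14** (2009).
4. Bollobás, B. & Riordan, O. An old approach to the giant component problem. *J. Combin. Theory B* **113**, 236 (2015).
5. Artime, O. & De Domenico, M. Percolation on feature-enriched interconnected systems. arXiv:2104.14893.
6. van der Hofstad, R. & Pandey, M. Connectivity of random graphs after centrality-based vertex removal. arXiv:2303.16596.
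7. van der Hofstad, R. The giant in random graphs is almost local. arXiv:2103.11733.
8. Dhara, S., Pandey, M. & Schulman, L. J. Cascade surviving cores via local limits. arXiv:2609.16242.
9. Alimohammadi, Y., Borgs, C. & Saberi, A. Locality of random digraphs on expanders. arXiv:2103.09952.
10. Conchon-Kerjan, G. Anatomy of a Gaussian giant. *Electron. J. Probab.* **28** (2023).
11. Kühn, R. Gaussian level-set percolation on complex networks. arXiv:2410.03681.
12. Karrer, B., Newman, M. E. J. & Zdeborová, L. *Phys. Rev. Lett.* **113**, 208702 (2014).
13. Allard, A., Hébert-Dufresne, L., Young, J.-G. & Dubé, L. J. General and exact approach to percolation on random graphs. arXiv:1509.01207.
14. Bordenave, C. & Caputo, P. *Probab. Theory Relat. Fields* **163**, 149 (2015).
15. Allard, A., Hébert-Dufresne, L., Young, J.-G. & Dubé, L. J. *Phys. Rev. E* **89**, 022801 (2014).
16. Garavaglia, A., van der Hofstad, R. & Litvak, N. *Ann. Appl. Probab.* **30**, 40 (2020).
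17. Lajmanovich, A. & Yorke, J. A. *Math. Biosci.* **28**, 221 (1976).
18. Braunstein, A., Dall'Asta, L., Semerjian, G. & Zdeborová, L. *Proc. Natl. Acad. Sci. USA* **113**, 12368 (2016).
19. Aldous, D. & Lyons, R. *Electron. J. Probab.* **12**, 1454 (2007).
20. Burton, R. M. & Keane, M. *Commun. Math. Phys.* **121**, 501 (1989).
21. Csóka, E., Mester, P. & Pete, G. Quantitative indistinguishability and sparse and dense clusters in factor of IID percolations. arXiv:2512.07740.
22. Lyons, R. & Peres, Y. *Probability on Trees and Networks* (Cambridge University Press, 2016).
23. Brandt, S. *et al.* A lower bound for the distributed Lovász local lemma. *Proc. STOC* (2016).
24. Luczak, M. J. & McDiarmid, C. *Random Struct. Algorithms* **18**, 31 (2001).
25. Alon, N., Benjamini, I. & Stacey, A. *Ann. Probab.* **32**, 1727 (2004).

---

# Supplementary Information

We write "whp" for "with probability tending to one". Three standard facts are used throughout.

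**(M) Mass transport** [19]. For any transport of mass on $T$ that does not refer to the root, the expected mass sent by $o$ equals the expected mass it receives. In particular, no such rule can select a finite nonempty subset of an infinite cluster.

A *half-tree* is a branch of $T$ hanging from a child of the root. Let $\mu$ be the law of two independent half-trees joined by a directed root edge. A property holds $\mu$-almost surely at the root edge if and only if it holds almost surely at all directed edges, whether of this tree or of $T$.

**(U) Small sets have small neighborhoods.** Given $r$ and $\eta>0$, there is $\sigma>0$ such that, for large $N$, any set of at most $\sigma N$ nodes has at most $\eta N$ half-edges and at most $\eta N$ nodes within distance $r$. Indeed, for any $\Delta$ the set has at most $(\Delta\sigma+\sum_{k>\Delta}kp_k+o(1))N$ half-edges, and one iterates $r$ times. By (M), the same holds on $T$ with probabilities in place of fractions.

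**(L) Local convergence.** For a local protocol, the frequency of each finite ball with its occupation pattern converges in probability to its probability on $T$. The empirical distribution of the $\phi_i$ converges weakly in the same sense. For finite range this follows from the local convergence of $G_N$ [4] and the independence of the labels. For a local protocol, couple it with $\psi^R$ through the $U_i$ and apply (U) to the nodes where the two disagree.

## Supplementary Note 1. Macroscopic components and continuity

Let $K$ be a set of nodes. An *$L$-fork* is a node of $K$ from which three otherwise disjoint paths of length $L$ run inside $K$. Let $A_{r,L}(K)$ be the set of nodes joined to an $L$-fork by a path in $K$ of length at most $r$.

The next lemma combines the counting of trifurcations [20] with the sparsity of small subgraphs of random graphs. See Ref. [21] for the latter in the context of dependent percolation on regular graphs.

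**Lemma 1.** *Given $r$ and $\eta>0$, there are $L$ and $\delta>0$ such that whp, simultaneously for all $K$, at most $\eta N$ nodes of $A_{r,L}(K)$ lie in components of $K$ with at most $\delta N$ nodes. On $T$, for any protocol, the probability that $o\in A_{r,L}$ and its cluster is finite is at most $\eta$.*

*Proof.* A forest on $n$ nodes has at most $n/L$ $L$-forks. To see this, root each tree and call a node heavy if its subtree has at least $L$ nodes. Heavy nodes without heavy children have disjoint subtrees, so there are at most $n/L$ of them. They outnumber the nodes with two or more heavy children, and these include every fork.

Take $\sigma$ from (U) for $(r,\eta)$, and take $L>2/\sigma$. On $T$, let each fork in a finite cluster spread unit mass evenly over that cluster. By (M), the root is such a fork with probability at most $1/L$. Then (U) gives the second claim.

For the first claim, take $\sigma'$ from (U) for $(L,\sigma/2)$. Put $\varepsilon=\sigma'/8$, and choose $\Delta$ so that at most $\sigma'N/3$ nodes have degree above $\Delta$. Let $\ell$ be the number of half-edges and let $m=\lfloor(1+\varepsilon)n\rfloor+1$. For $n\le\delta N$ and small $\delta$, the expected number of sets of $n$ nodes of degree at most $\Delta$ that span at least $m$ edges is at most

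$$
\binom Nn\frac{(\Delta n)^{2m}}{2^m\,m!}\Big(\frac2\ell\Big)^m
\le\Big(\frac{eN}{n}\Big)^n\Big(\frac{e\Delta^2n}{\ell}\Big)^m
\le\big[C(n/N)^\varepsilon\big]^n ,
$$

where $C$ does not depend on $\delta$. For small $\delta$, the sum over $n\le\delta N$ tends to zero, so whp no such set exists.

Take the components of $K$ with at most $\delta N$ nodes, discard their nodes of degree above $\Delta$, and choose a spanning forest of what remains. A remaining component with $n\ge1/\varepsilon$ nodes loses at most $\varepsilon n+1\le2\varepsilon n$ edges. An edge lost in a smaller component lies on a cycle of bounded length, and whp only $o(N)$ nodes lie on such cycles.

The discarded nodes and the endpoints of lost edges thus number at most $\sigma'N$. At most $\sigma N/2$ nodes are within distance $L$ of them. Every other fork in a small component of $K$ is a fork of the forest. Small components therefore contain at most $N/L+\sigma N/2\le\sigma N$ forks, and (U) finishes the proof. ∎

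Let $\Theta_3$ be the probability that the cluster of $o$ has at least three ends. Such a cluster contains a node that is an $L$-fork for every $L$. We can therefore choose $r$ so that $\mathbb P(o\in A_{r,L})\ge\Theta_3-\eta$ for all $L$. By (L) and Lemma 1, whp

$$
S_{>\delta}\ge\Theta_3-3\eta . \tag{S1}
$$

By (U) and the uniformity in $K$, this bound survives the deletion of any $o(N)$ nodes.

Conversely, for large $J$ the cluster of $o$ has at least $J$ nodes with probability below $\Theta+\eta/2$. By (L), whp

$$
\max(S_{>\delta},\,S_1+S_2)\le\Theta+\eta . \tag{S2}
$$

If there are no thin clusters, then $\Theta_3=\Theta$, and so $S_{>\delta}\to\Theta$.

Now consider models that converge in the sense of the main text. Their degrees are uniformly integrable, so one $L$ in Lemma 1 serves for all of them, and $\Theta^{(n)}\ge\mathbb P^{(n)}(o\in A_{r,L})-\eta$. Also, $\Theta^{(n)}$ is at most the probability that the cluster has $J$ or more nodes. Both events depend on a finite ball. Hence

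$$
\Theta_3\le\liminf_n\Theta^{(n)}\le\limsup_n\Theta^{(n)}\le\Theta . \tag{S3}
$$

Together with Note 2, this proves the first statement of Theorem 3.

## Supplementary Note 2. Absence of thin clusters

### Range zero

Beyond the root, the cluster is a Galton–Watson tree. Its offspring number could be identically 1 only if all nodes of positive degree were occupied and had degree 2, which we have excluded. Any other Galton–Watson tree almost surely has infinitely many ends when it is infinite [22].

### Noisy protocols

We adapt the classical argument for independent percolation on trees [22]. Realize the occupation of node $i$ as the success of two independent trials: a coin of probability $1-\kappa$ and a trial of probability $\phi_i/(1-\kappa)$.

Let $X_m$ count the nodes at level $m$ that lie on infinite occupied paths from $o$. Let $M_m$ be the same count when all coins at level $m$ are set to success. Given everything except these coins, $X_m$ is binomial with parameters $M_m$ and $1-\kappa$.

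On $\{X_m=0,\ M_m\ge1\}$ the cluster is finite and reaches level $m-1$. The probability of this event, $\mathbb E[\kappa^{M_m};M_m\ge1]$, therefore tends to zero. Hence $\mathbb P(1\le M_m\le J)\to0$ for each $J$, and so $\mathbb P(1\le X_m\le2)\to0$. A thin cluster would have $1\le X_m\le2$ for all $m$.

### Finite range

Include $U_i$ in the label of $i$, so that occupation is determined by $B_R(i)$. Put $s=R+1$.

For a directed edge $i\to j$, let $h^-$ and $h^+$ be the half-trees rooted at $i$ and $j$. Let $h^\pm_n$ denote their first $n$ levels, with degrees and labels. For $n=0$ they carry no information. Let $Y$ be the number of infinite occupied paths in $h^+$ that start at $j$, and set

$$
q=\mu\big(Y=1\mid h_s^-,h_s^+\big).
$$

Call the edge *sure* if $q=1$. Thin clusters would imply $\mu(Y=1)>0$. Step 1 shows that sure edges would then exist, and Steps 2–4 show that they cannot.

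**Step 1. If $\mu(Y=1)>0$, then $\mu(q=1)>0$.**

Place the head of the root edge at level 0. Let $\mathcal F_m$ be generated by $h^-$ and the levels of $h^+$ up to $m+R$. Let $C_m$ be the set of nodes at level $m$ that are joined to the head by an occupied path. Then $Y=\sum_{v\in C_m}Y_v$, where $Y_v$ refers to the edge entering $v$.

Given $\mathcal F_m$, the $Y_v$ are independent, and $Y_v=1$ with probability $q_v$. By Lévy's zero-one law, $\varepsilon_m=\mu(Y\ne1\mid\mathcal F_m)$ tends to 0 on $\{Y=1\}$ and to 1 elsewhere.

*Leaders.* Put $\eta=1/20$ and suppose that $\varepsilon_m\le\eta$. Let $\pi_v$ be the conditional probability that $Y_v=1$ and all other terms vanish, so that $\sum_v\pi_v=1-\varepsilon_m$. Split $C_m$ into two sets $I$ and $I'$, with partial sums $Y_I$ and $Y_{I'}$. Independence gives

$$
\pi(I)\,\pi(I')=\mu(Y_I=Y_{I'}=1\mid\mathcal F_m)\ \mu(Y_I=Y_{I'}=0\mid\mathcal F_m)\le\varepsilon_m^2/4 .
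$$

So no partial sum of the $\pi_v$ lies in $(\varepsilon_m,1-2\varepsilon_m)$. Hence one node $v_m$, the *leader*, has $q_{v_m}\ge\pi_{v_m}\ge1-3\varepsilon_m$.

*The leaders eventually form a path.* Suppose again that $\varepsilon_m\le\eta$. Say that a *drop* occurs if $\varepsilon_{m+1}>\eta$. Say that a *switch* occurs if $\varepsilon_{m+1}\le\eta$ but $v_{m+1}$ is not a child of $v_m$.

Let $\alpha$ and $\beta$ be the probabilities, given $\mathcal F_{m+1}$, that $Y_{v_m}=0$ and that all other terms at level $m$ vanish, respectively. They are independent given $\mathcal F_m$. A switch forces $\alpha\ge1-3\eta$. By Markov's inequality, $\beta\ge1-6\eta$ with conditional probability at least $1/2$. When both inequalities hold, $\varepsilon_{m+1}\ge\alpha\beta\ge1-9\eta>\eta$. Therefore

$$
\mu(\text{switch}\mid\mathcal F_m)\le2\,\mu(\text{drop}\mid\mathcal F_m).
$$

Since $\varepsilon_m$ converges to 0 or 1, there are finitely many drops. The conditional Borel–Cantelli lemma, applied to drops and then to switches, shows that there are finitely many switches.

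*Bounding the number of continuations.* Let $W_m$ count the nodes at level $m+s$ that descend from $v_m$ along a path whose earlier nodes all have degrees in $\mathcal K$. This number is $\mathcal F_m$-measurable, and the counted nodes are roots of independent unexplored half-trees.

Let $E_m$ be the event that leaders exist and form a path at all times from $m_0$ to $m$, and that $W_{m_0}\le w_0$. For suitable $m_0$ and $w_0$, the event $E_\infty=\bigcap_mE_m$ has positive probability.

On $E_{m+2s}$, the leader $v_{m+2s}$ lies at depth $s$ in one of the $W_m$ unexplored half-trees. Thus $W_{m+2s}\le\max_{n\le W_m}Z_n$, where $Z_n$ counts the nodes at depth $2s$ of the $n$th half-tree that are reached through degrees in $\mathcal K$. Condition (b) gives

$$
\mathbb EZ=\Big(\sum_{k\in\mathcal K}k(k-1)p_k/\langle k\rangle\Big)^{2s}<\infty .
$$

Choose $z$ with $\mathbb E[Z;Z>z]\le1/2$. Then

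$$
\mathbb E[W_{m+2s};E_{m+2s}]\le z+\tfrac12\,\mathbb E[W_m;E_m].
$$

These expectations are therefore bounded by a constant $C$ along $m=m_0,m_0+2s,\dots$

Suppose now that $q<1$ almost surely. The values of $q$ at depth $s$ of a half-tree are determined by that half-tree, and there are finitely many of them. So the probability $\omega(\epsilon)$ that one of them exceeds $1-\epsilon$ tends to zero with $\epsilon$. Along the same sequence of $m$,

$$
\mu\big(E_{m+2s},\ q_{v_{m+2s}}>1-\epsilon\big)\le C\,\omega(\epsilon).
$$

But $q_{v_m}\to1$ on $E_\infty$. Hence $\mu(E_\infty)\le C\omega(\epsilon)$ for every $\epsilon$, a contradiction.

**Step 2. A sure edge $i\to j$ has exactly one sure successor $j\to l$ with $l\ne i$.**

Condition on the degree and label of $j$ and on the first $s$ levels of all its branches. The variables $Y_{j\to l}$, $l\neq i$, are then independent, and their sum is almost surely 1. So one of them is almost surely 1 and the others are almost surely 0.

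The last two steps use round elimination, a technique developed for sinkless orientations in distributed computing [23]. A marking of directed edges has *depth* $n$ if it is a function of $(h_n^-,h_n^+)$. For $n\ge1$, let $V_j$ consist of the degree and label of $j$ and the first $n-1$ levels of its branches. Then $V_j$ equals $(h_n^-,h_{n-1}^+)$ for an edge leaving $j$, and $(h_{n-1}^-,h_n^+)$ for an edge entering $j$. Given $V_j$, the marks on different undirected edges at $j$ are independent.

**Step 3. No edge is sure in both directions.**

Such an edge lies on the doubly infinite path of a two-ended cluster. By Step 2, the sure edges along this path, in either direction, are closed under moving forward. By (M) they have no first element. So every edge of the path is sure in both directions, and every node of $T$ meets either 0 or 2 doubly sure edges.

Suppose that this symmetric marking has depth $n\ge1$. Independent indicators whose sum always lies in $\{0,2\}$ are constant. Hence the mark is a function of $(h_n^-,h_{n-1}^+)$ and, by symmetry, also a function of $(h_{n-1}^-,h_n^+)$. These two pairs are independent given $(h_{n-1}^-,h_{n-1}^+)$, so the marking has depth $n-1$.

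By induction the marking is constant. Since nodes of degree at least 3 occur, it is empty.

**Step 4. There are no sure edges.**

Otherwise, Steps 2 and 3 give a marking of finite depth $n$ with three properties:

1. Marked edges have positive probability.
2. Every marked edge has a marked successor.
3. No edge is marked in both directions.

We construct such a marking of depth $n-1$. Call an edge *forced* if it is marked with probability one given $(h_n^-,h_{n-1}^+)$. Give it a *new mark* if it is forced with positive probability given $(h_{n-1}^-,h_{n-1}^+)$. Forced edges are almost surely newly marked.

If $i\to j$ is marked with positive probability given $V_j$, then one of its successors is forced. Otherwise, by independence, it could be marked while none of its successors is. In particular, the new marking has property 1.

Suppose that $i\to j$ is newly marked. Being forced does not depend on the last level of $h_n^+$. So the edge is forced, and hence marked, with positive probability given $V_j$. It therefore has a forced successor, which proves property 2.

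Finally, suppose that both directions of an edge are newly marked. Given $(h_{n-1}^-,h_{n-1}^+)$, the events that each direction is forced are independent and have positive probability. Both directions would then carry the old mark with positive probability. This is impossible, so property 3 holds.

At depth 0 a marking is constant, and properties 1 and 3 contradict each other. ∎

## Supplementary Note 3. Uniqueness for positive occupation probabilities

The following lemma is the configuration-model version of a result of Ref. [24].

**Lemma 2.** *For each $\delta>0$ there is $\gamma>0$ such that whp no set of at most $\gamma N$ edges separates two connected sets of $G_N$ that each have at least $\delta N$ nodes.*

*Proof.* Retain each edge independently with probability $p\in(0,1]$. We use the following results of Ref. [4] (Theorems 2 and 22, and the continuity of the survival probability). The fraction of nodes in the largest component deviates from a constant $\zeta(p)$ by any fixed amount with exponentially small probability. The second component has $o(N)$ nodes whp. Finally, $\zeta(p)\to\zeta(1)$ as $p\to1$.

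We may assume that $\zeta(1)\ge\delta$, since otherwise whp no such sets exist. Choose $p<1$ with $\zeta(p)>\zeta(1)-\delta/4$. Call $G_N$ fragile if deleting some set of at most $\gamma N$ edges leaves no component with more than $(\zeta(1)-\delta/2)N$ nodes.

Percolation deletes that entire set with probability at least $(1-p)^{\gamma N}$. Hence $\mathbb P(\text{fragile})\le e^{-cN}(1-p)^{-\gamma N}$ for some $c>0$, and this vanishes for small $\gamma$.

So whp any such deletion leaves a component that misses fewer than $\delta N$ nodes of the original giant. Both connected sets lie in that giant, so both meet this component. ∎

Consider a local protocol with no thin clusters and with $\phi_o>0$ almost surely. We sprinkle along short paths, as in Ref. [25].

First occupy the nodes with $U_i<(1-\varepsilon)\phi_i$. This protocol is noisy. By (S1) and (S3), for small $\varepsilon$ and $\delta$, its components with more than $\delta N$ nodes contain at least $(\Theta-\eta)N$ nodes whp. There are at most $1/\delta$ such components. Fix two of them.

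Choose $\sigma$ and $\Delta$ so that whp the nodes with $\phi_i<\sigma$ or $k_i>\Delta$ meet at most $\gamma N/4$ edges, and delete those edges. As long as at most $\gamma N/2$ edges have been deleted, Lemma 2 and Menger's theorem give at least $\gamma N/2$ edge-disjoint paths between the two components. One of them has length at most $\Lambda=2\langle k\rangle/\gamma$. Record it, delete all edges at its nodes, and repeat. This produces a number of node-disjoint paths proportional to $N$.

Now complete the occupation. Conditionally on the first round, these paths become fully occupied independently, each with probability at least $(\varepsilon\sigma)^{\Lambda+1}$. So whp every pair of large components merges, and $S_1\ge\Theta-\eta$. With (S2), this completes the proof of Theorem 1. ∎

## Supplementary Note 4. Locality of the steady states

**Proof of Equation (4).** The iterates satisfy $y^0=1$ and $y^n/(1-y^n)=\lambda Ay^{n-1}$. They decrease to the largest solution $x$.

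For every vector $y$,

$$
\lambda\,y^{\mathsf T}Ay\le\sum_i\frac{y_i^2}{1-x_i}.
$$

On a component where $x>0$, this holds because $x$ is a positive eigenvector of $\lambda\,\mathrm{diag}(1-x)A$ with eigenvalue 1. On a component where $x=0$, the largest eigenvalue of $\lambda A$ is at most 1. Otherwise a small multiple of its eigenvector would be a positive subsolution.

Taking $y=y^n$ gives

$$
\sum_i(y_i-x_i)^3\le\sum_iy_i^2\Big(\frac1{1-y_i}-\frac1{1-x_i}\Big)\le\lambda\,y^{\mathsf T}A(y^{n-1}-y^n)\le\lambda\sum_ik_i(y_i^{n-1}-y_i^n).
$$

The left side decreases with $n$ and the right side telescopes. Summing over $n\le R$ proves Equation (4).

**Cooperative examples.** In a component with at least three nodes, every node lies on a three-node path. For SIS with $\lambda\ge1$, the values $(1/4,1/3,1/4)$ on that path, extended by zero, form a subsolution. Hence $x\ge1/4$, and Equation (5) holds with $f(s)=\max\{1/4,\lambda s/(1+\lambda s)\}$ and $\rho=3/4$.

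The positive mutualistic steady state of Ref. [5], with unit constants, has abundances $n_i=1+\sum_jA_{ij}n_j/(1+n_j)$. The variable $x_i=n_i/(1+n_i)$ satisfies Equation (5) with $f(s)=(1+s)/(2+s)$ and $\rho=1/3$.

**Comparison.** On any locally finite graph, the map in Equation (5) is monotone and contracts the distance $\sup_i|\log x_i-\log x_i'|$ by the factor $\rho$. It therefore has a unique solution. Its $R$th iterate from 1 has range $R$ and satisfies

$$
x\le x^{(R)}\le x_-^{-\rho^R}\,x . \tag{S4}
$$

Let $z$ take values in $[x_-,1]$, and let $\beta\ge0$. Call node $i$ *deficient* if $f(\sum_jA_{ij}z_j)>e^\beta z_i$. If $i$ is not deficient and $\log(x_j/z_j)\le b$ at all its neighbors, with $b\ge0$, then $\log(x_i/z_i)\le\rho b+\beta$. By induction, a node at distance at least $R$ from all deficient nodes satisfies

$$
x_i\le z_i\,x_-^{-\rho^R}\,e^{\beta/(1-\rho)} . \tag{S5}
$$

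## Supplementary Note 5. Sharp thresholds on cooperative features

### Upper bound

The function $\Theta(F_0)$ is nondecreasing. It is also right-continuous, because only finitely many connected sets of a given size contain the root. By (S4), the retained set lies inside a finite-range protocol, which in turn lies inside $\{x\le F_0+\varepsilon\}$. The upper bound follows from (S2).

### Lower bound

Fix $t'<t<F_0$ and write $G=G_N$. By (S4), a finite-range protocol lies between $\{x\le t'\}$ and $\{x\le t\}$. Its occupied degrees are bounded, because $x_i\ge f(k_ix_-)$ and $t<1$. By Theorem 1(b) it has no thin clusters.

*Robust pieces.* Start from $\{x\le t\}$ and consider the sum of its squared component sizes. As long as deleting at most $N^{1/4}$ nodes can lower this sum by more than $N^{7/4}$, perform such a deletion. The process stops after removing a set $W_0$ of at most $N^{1/2}$ nodes.

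Call the remaining components with more than $\delta N$ nodes *pieces*. By (S1), for suitable $\delta$ they contain at least $(\Theta(t')-3\eta)N$ nodes whp. If at most $N^{1/4}$ further nodes are deleted from a piece $P$, a component with at least $|P|-N^{7/4}/|P|=|P|-o(N)$ nodes remains. We call it the *bulk*. If there is at most one piece, the desired bound already holds in $G$.

*Ports.* A *port* of $P$ is a directed edge $(a,a')$ with $a\in P$ and $x_{a'}>t$. If there are two or more pieces, Lemma 2 shows that more than $\gamma N$ edges leave each of them. Only $o(N)$ of these end in $W_0$, so each piece has at least $\gamma N/2$ ports.

Choose $R$ and $\beta>0$ such that $t\,x_-^{-\rho^R}e^{\beta/(1-\rho)}\le F_0$. Divide the range of $\log x$ into $B$ bins of width at most $\beta$. For each piece, fix a *class* of at least $\gamma N/(2B^2)$ ports that share the bins of both endpoints.

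*Rewiring.* Fix $M$. Sample $M$ groups of four independent uniform directed edges. Each group has two main edges $(a,a')$, $(b,b')$ and two auxiliary edges $(c,c')$, $(d,d')$. Replace them by

$$
a\!-\!b,\qquad c\!-\!a',\qquad d\!-\!b',\qquad c'\!-\!d' ,
$$

and call the result $G'$. If the sampled edges are not distinct, put $G'=G$.

This operation is a bijection on pairings with an ordered list of distinct directed edges. So $G'$ has the same distribution as $G$. Whp, the balls of radius $R+1$ around the sampled edges are disjoint trees with at most $N^{1/4}$ nodes in total.

Call a group *good* for two distinct pieces $P,Q$ if $(a,a')$ and $(c,c')$ belong to the class of $P$, while $(b,b')$ and $(d,d')$ belong to the class of $Q$. This has probability at least a constant $p_*>0$ that does not depend on $M$. So every pair of pieces has a good group, except with probability at most $\delta^{-2}(1-p_*)^M$.

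*Features after rewiring.* Apply (S5) on $G'$, taking for $z$ the old features. In a good group, $a$ and $b$ each exchange a neighbor above $t$ for one at most $t$. The nodes $c,a',d,b'$ each exchange a neighbor for one in the same bin. Hence only $c'$ and $d'$ can be deficient.

Let $D_g$ be the union of the balls of radius $R$ in $G$ around the four edges of group $g$. Let $D_g^\circ$ be the union around its two auxiliary edges only. Let $W$ be the union of $D_g^\circ$ over the good groups and of $D_g$ over the others.

Because the balls are disjoint trees, $W$ contains every node at distance less than $R$ in $G'$ from a deficient node. By (S5), all nodes of $P\setminus W$ are therefore retained in $G'$ at threshold $F_0$. The edges of $P\setminus W$ are also still present, since each deleted edge is a port or has its endpoints in $W$.

*Connectivity after rewiring.* Put $W_g=D_g^\circ\cup\bigcup_{g'\ne g}D_{g'}$. Given $G$, this set is independent of the main edges of group $g$. Only $o(N)$ nodes of the pieces fall outside the bulks of the sets $P\setminus W_g$. By (U), whp neither $a$ nor $b$ is among them, for any $g$.

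If $g$ is good, then $W\subseteq W_g$. Its new edge $a\!-\!b$ therefore joins the bulks of $P\setminus W$ and $Q\setminus W$. Hence all the bulks lie in one retained component of $G'$, with probability at least $1-\delta^{-2}(1-p_*)^M-o(1)$. This also holds when there is a single piece, with no group declared good.

Since $G'$ is distributed as $G_N$ and $M$ is arbitrary, whp $S_1\ge\Theta(t')-4\eta$. Letting $t'\uparrow F_0$ gives the lower bound.

### The critical threshold

Suppose that $\{x<t\}$ has an infinite cluster on $T$ with positive probability. We show that it then has a cluster with at least three ends with positive probability. This is clear if the cluster can be the whole of $T$, so assume that it almost surely is not.

For a half-tree $h$, let $x^h$ solve Equation (5) with the missing parent held at the value $t$. Call $h$ *$n$-good* if the cluster of its root in $\{x^h<t\}$ has at least $n$ ends.

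A cluster with at least $n$ ends has a boundary edge to a node with $x\ge t$. Holding that node at $t$ can only lower the features on the side of the cluster. So if such clusters have positive probability, then by (M) so do $n$-good half-trees.

Join two $n$-good half-trees. Both root values are below $t$, so the two solutions together form a supersolution of Equation (5). The true features are no larger, and the joined cluster has at least $2n$ ends. Under $\mu$ the two half-trees are independent, so this event has positive probability. Applying the argument with $n=1$ and then $n=2$ gives $\Theta_3>0$ for $\{x<t\}$.

As $t'\uparrow t$, the sets $\{x\le t'\}$ increase to $\{x<t\}$. By (S3), $\Theta(t')>0$ for some $t'<t$. It follows that $\{x<F_c\}$ has no infinite cluster. If $\mathbb P(x_o=F_c)=0$, then $\Theta(F_c)=0$, and right-continuity completes the proof of Theorem 2. ∎

## Supplementary Note 6. A discontinuous transition

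Take $p_2=3/4$ and $p_3=1/4$. The nodes of degree 3 form finite clusters on $T$, since their branching factor is $2/3$. Occupy them at stage 0. Call each maximal path of degree-2 nodes a *connector*.

At each later stage, every cluster tosses a fair coin, using randomness from its labels. A cluster showing heads picks one of its unoccupied connectors uniformly. It occupies that connector if the cluster at the other end shows tails.

Mergers form finite stars, so all clusters remain finite at every stage. A given cluster merges with probability at least $1/4$ at each stage, so all clusters become infinite in the limit.

Let $F_i$ be the stage at which $i$ is occupied, with $F_i=\infty$ if it never is. As $t$ increases to 0, let $\phi^{(t)}_F$ switch on the finite stages one after another, with linear interpolation. For $t\in[0,1]$, put $\phi_F^{(t)}=1$ for finite $F$ and $\phi_\infty^{(t)}=t$. This family is continuous in mean.

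On $G_N$, run the same procedure for a number of stages that grows sufficiently slowly with $N$, and assign $F=\infty$ to the remaining nodes. On $T$, the state of a node after a fixed number of stages is almost surely determined by a finite ball. Hence these protocols are local, with the limits just described.

For $t<0$ all clusters of $T$ are finite, so $S_1\to0$ by (S2).

At $t=0$, every node of degree 3 lies in an infinite cluster, and (S3) gives $\Theta_3=0$. Each cluster is therefore thin and is not all of $T$, so it borders an unoccupied connector. By (M), it borders infinitely many unoccupied connectors of the shortest length that occurs. Each of them leads to another infinite cluster.

For $t>0$, infinitely many of these connectors become occupied, so no thin cluster remains. Moreover, $\phi^{(t)}\ge t>0$. Note 3 then gives $S_1\to\Theta\ge p_3=1/4$, which completes the proof of Theorem 3. ∎
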